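# A short proof of a tight bound for the multi-choice min prophet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar, Biran and Fiat showed that, in random order, $O(\min\{\ln\ln M,\ln n\})$ expected choices suffice for a constant-competitive min prophet inequality. They also showed that this is optimal up to a lower-order logarithmic factor, even for i.i.d. costs. We give a short, self-contained proof that also removes that factor. The hard distribution is a sum of step functions, one for each block of time, and the lower bound follows by linearity of expectation. The same construction reproves their other two multi-choice lower bounds in a few lines each, and settles their open problem on adversarial order.

## 1. The problem and the result

An *instance* consists of $n\ge2$ independent nonnegative costs $X_1,\dots,X_n$ with known distributions. The items arrive one at a time. An online algorithm, possibly randomized, sees each item's identity and cost and must choose or skip it immediately.

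Let $N$ be the number of chosen items. The algorithm pays the smallest chosen cost, $\mathrm{ALG}$, which is $\infty$ if $N=0$. The prophet pays $\mathrm{OPT}=\min_iX_i$. The algorithm is *$c$-competitive* if $\mathbb E[\mathrm{ALG}]\le c\,\mathbb E[\mathrm{OPT}]$. Put
$$
M=\frac{\min_i\mathbb E[X_i]}{\mathbb E[\mathrm{OPT}]}\ge1,\qquad L=\min\{n,\ln M\}.
$$
We call $M$ the *parameter* of the instance. Note that $\ln L=\min\{\ln n,\ln\ln M\}$.

### Previous results

With a single choice, the competitive ratio is exponential in $n$, even for i.i.d. costs [3]. The main theorem of Azar, Biran and Fiat [2, Theorems 4.1 and 5.1] has two parts.

* In uniformly random order, some 2-competitive algorithm has $\mathbb E[N]=O(\ln L)$.
* Every constant-competitive algorithm needs $\mathbb E[N]=\Omega(\ln L/\ln\ln L)$, even on i.i.d. instances.

They describe the lower bound as the most technically challenging part of their work. I know of no other proof or improvement of it. The later papers [1, 5] concern a single choice; in particular, the doubly logarithmic bound in [1] counts copies of the instance.

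### What is new

**Theorem 1.**

**(a)** *In uniformly random order, every instance has a 2-competitive algorithm with $\mathbb E[N]\le3+\ln(1+L)$.*

**(b)** *Let $c\ge1$ and $b=\lceil\log_2(8c)\rceil$. For every $n\ge2$ and every real $M\ge e^2$, there is an i.i.d. instance with $n$ items and parameter exactly $M$ on which every $c$-competitive algorithm has*
$$
\mathbb E[N]\ge\tfrac14\left\lfloor\log_b(L/2)\right\rfloor .
$$

Thus $\Theta(\min\{\ln\ln M,\ln n\})$ expected choices are necessary and sufficient. The main contribution is part (b) and its proof. Part (a) uses the algorithm of [2], with a direct count of its choices that needs no continuity assumption. Taking $c=L$ in (b) shows that the earlier bound $\Omega(\ln L/\ln\ln L)$ holds even for $L$-competitive algorithms.

**Comparison with the earlier proof.** The lower bound in [2] uses a truncated Pareto distribution. It first estimates four quantities: the mean of one cost, the mean of the minimum, the tail of each prefix minimum, and a truncated mean of each suffix minimum. It then finds a single block of time that is skipped too often. That block must violate competitiveness by itself. The blocks therefore grow by an unbounded factor, which causes both the iterated-logarithm calculations and the loss in the bound.

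Here each block has its own additive term in the cost, which we call a *fine*. Every fine costs the prophet exactly 1 in expectation. Losses from different blocks add up, so a constant growth factor suffices. No integrals, asymptotic estimates or selection of a worst block are needed.

**Credit.** From [2] I keep the geometrically growing blocks and the event that the algorithm skips a block and then sees nothing good. Weighting a level by the reciprocal of its probability is the familiar equal-revenue idea, a version of which appears in [2, Section 6]. Comparing an algorithm with the prophet level by level is also standard; see, for example, [4].

## 2. The lower bound: proof of Theorem 1(b)

Let $k=\lfloor\log_b(L/2)\rfloor$. We may assume $k\ge1$. Since the costs will be i.i.d., we number the items in order of arrival.

**The instance.** Put $t_j=\lceil n/L\rceil\,b^j$ for $0\le j\le k$, so that $t_k\le(2n/L)(L/2)=n$. For $1\le j\le k$, *block $j$* consists of the items $i$ with $t_{j-1}<i\le t_j$. Define $q_j\in(0,1)$ by
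$$
q_j^{\,t_{j-1}}=\tfrac12,\qquad\text{so that}\qquad q_j^{-t_j}=2^b\ge8c .
$$
One more number, $q_0\in(0,1]$, will serve only to make the parameter exactly $M$. Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. Call item $i$ *$j$-bad* if $U_i\le q_j$, and set
$$
X_i=\sum_{j=0}^k q_j^{-n}\,\mathbf 1[\text{item $i$ is $j$-bad}].
$$

In any nonempty set of items, the one with the largest $U_i$ is cheapest, and it is $j$-bad exactly when they all are. So the minimum cost in a set is a sum of fines:

> *Fine $j$, of size $q_j^{-n}$, is paid exactly when every item in the set is $j$-bad.*

**The prophet.** All $n$ items are $j$-bad with probability $q_j^n$. Hence $\mathbb E[\mathrm{OPT}]=k+1\le2k$.

The parameter $\mathbb E[X_1]/(k+1)$ is therefore the average of $q_0^{1-n},\dots,q_k^{1-n}$. For $j\ge1$ we have $q_j^{1-n}\le2^{n/t_0}\le2^L\le M$, while $q_0^{1-n}$ can be any number in $[1,\infty)$. Choose $q_0$ so that the average is $M$.

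**The algorithm.** For $1\le j\le k$, let $N_j$ be the number of choices in block $j$. Let $A_j$ be the event that the first $t_{j-1}$ items are all $j$-bad and $N_j=0$. Then
$$
\Pr[A_j]\ge\tfrac12-\Pr[N_j\ge1]\ge\tfrac12-\mathbb E[N_j].
$$

The event $A_j$ depends only on $U_1,\dots,U_{t_j}$ and the algorithm's coins. Independently of these, the remaining $n-t_j$ items are all $j$-bad with probability $q_j^{\,n-t_j}$. If both events occur, every chosen item is $j$-bad. So the expected payment for fine $j$ is at least
$$
\Pr[A_j]\cdot q_j^{\,n-t_j}\cdot q_j^{-n}\ \ge\ 8c\,\Pr[A_j].
$$

Summing over $j=1,\dots,k$, a $c$-competitive algorithm satisfies
$$
2ck\ \ge\ \mathbb E[\mathrm{ALG}]\ \ge\ 8c\left(\frac k2-\mathbb E[N]\right).
$$
Thus $\mathbb E[N]\ge k/4$. ∎

## 3. The upper bound: proof of Theorem 1(a)

Label the items so that $X_1$ has the smallest mean, and let $\ell=\min\{n,1+\ln M\}$. Let $\tau\in[0,\infty]$ be the least value with $\sum_i\Pr[X_i\le\tau]\ge\ell$. It exists by right-continuity, and minimality gives $\sum_i\Pr[X_i<\tau]\le\ell$.

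A *record* is an item strictly cheaper than all earlier arrivals. The algorithm chooses $X_1$ and every record of cost at most $\tau$.

**Cost.** If some cost is at most $\tau$, then $\mathrm{ALG}=\mathrm{OPT}$. This happens almost surely when $\ell=n$. When $\ell<n$, use
$$
\mathrm{ALG}\le\mathrm{OPT}+X_1\cdot\mathbf 1[X_i>\tau\text{ for all }i\ne1].
$$
The indicator is independent of $X_1$, and its mean is
$$
\prod_{i\ne1}\bigl(1-\Pr[X_i\le\tau]\bigr)\le e^{-(\ell-1)}=1/M.
$$
Hence $\mathbb E[\mathrm{ALG}]\le\mathbb E[\mathrm{OPT}]+\mathbb E[X_1]/M=2\,\mathbb E[\mathrm{OPT}]$.

**Choices.** Apart from $X_1$ and at most one record equal to $\tau$, every choice is a record below $\tau$. In random order, the $t$-th arrival is a record with probability at most $1/t$. It is below $\tau$ with probability at most $\ell/n$. Therefore
$$
\mathbb E[N]\le2+\sum_{t=1}^n\min\Bigl\{\frac1t,\frac\ell n\Bigr\}
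\le2+\int_0^n\min\Bigl\{\frac1x,\frac\ell n\Bigr\}\,dx=3+\ln\ell .
$$
Since $\ell\le1+L$, this completes the proof of Theorem 1. ∎

**Remark.** The cost bound does not use the random order. In *any* order, this algorithm is 2-competitive and has $\mathbb E[N]\le2+\ell\le3+L$.

## 4. Two more uses of fines

This section is not needed for Theorem 1. Azar, Biran and Fiat prove two further multi-choice lower bounds for constant-competitive algorithms.

* In adversarial order, $\Omega(n/\ln n)$ expected choices are needed [2, Theorem 3.1]. Their first open problem asks whether $O(\min\{\ln\ln M,n/\ln n\})$ suffice.
* A hard limit of $n-1$ choices does not suffice for i.i.d. costs. It forces a ratio of $\Omega(n/\ln n)$ [2, Theorem 6.1 and its proof].

Fines give stronger forms of both. Give the items independent *grades* $G_i\in\{0,\dots,k\}$ such that $\pi_j=\Pr[G_i<j\text{ for all }i]$ is positive for $1\le j\le k$. Set
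$$
X_i=\sum_{j=1}^k\frac{\mathbf 1[G_i<j]}{\pi_j}.
$$
As in Section 2, fine $j$, now of size $1/\pi_j$, is paid exactly when all chosen items have grade below $j$. In particular, $\mathbb E[\mathrm{OPT}]=k$.

**Theorem 2 (adversarial order).** *Let $1\le k\le n$ and $0<\delta<1$. There is an instance with a fixed arrival order and parameter at most $\delta^{-k}$ on which every $c$-competitive algorithm has $\mathbb E[N]\ge(1-c\delta)k$.*

*Proof.* The items arrive in the order $1,\dots,n$. Item $i\le k$ has grade $0$ with probability $\delta$, and grade $i$ otherwise. The remaining items have grade $0$. Then $\pi_j=\delta^{k-j+1}$. Every cost is at most $k\delta^{-k}$, so the parameter is at most $\delta^{-k}$.

Suppose the algorithm skips item $j\le k$. Independently of this, all later items have grade $0$ with probability $\delta^{k-j}$, and then fine $j$ is paid. Hence
$$
ck\ \ge\ \mathbb E[\mathrm{ALG}]\ \ge\ \sum_{j=1}^k\frac{\Pr[\text{item $j$ is skipped}]}{\delta}\ \ge\ \frac{k-\mathbb E[N]}{\delta}.\qquad∎
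$$

Taking $k=n$ and $\delta$ small shows that, for any $\varepsilon>0$, even $n-\varepsilon$ expected choices guarantee no finite ratio.

Taking $\delta=1/(2c)$ and $k=\min\{n,\lfloor\log_{2c}M\rfloor\}$, for $M\ge2c$, gives $\mathbb E[N]\ge k/2$ on an instance with parameter at most $M$. This matches the remark in Section 3. So, for fixed $c\ge2$ and parameter at most $M$, the optimal expected number of choices in adversarial order is $\Theta(\min\{n,\ln M\})$. The open problem therefore has a negative answer.

**Theorem 3 (hard limit).** *For every $n\ge2$ and $c\ge1$, there is an i.i.d. instance on which no algorithm that always makes at most $n-1$ choices is $c$-competitive.*

*Proof.* Take $k=n$. Let $p_0=1$, and choose $p_1,\dots,p_n$ in turn, each large enough that
$$
p_1\cdots p_j>cn^2\,(p_0+\dots+p_{j-1})^j .
$$
Both sides are homogeneous of degree $j$, so we may rescale to make $\sum_{j=0}^np_j=1$. Let each item have grade $j$ with probability $p_j$.

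On the grade sequence $1,2,\dots,n$ the algorithm must skip an item, so it skips some item $j$ with probability at least $1/n$. Being online, it does so on every sequence that begins with $1,\dots,j$. If it skips item $j$ on such a sequence and all later grades are below $j$, it pays fine $j$. With $q=p_0+\dots+p_{j-1}$ we have $\pi_j=q^n$, so
$$
\mathbb E[\mathrm{ALG}]\ \ge\ p_1\cdots p_j\cdot\frac1n\cdot q^{\,n-j}\cdot q^{-n}\ >\ cn\ =\ c\,\mathbb E[\mathrm{OPT}].\qquad∎
$$
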